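\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MT}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}

\title{Torsion zero-cycles, spaces of absolute values\\ and fields of cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The group of zero-cycles of degree $0$ on a smooth Fano hypersurface of degree $d$ is killed by $d!$. We prove that, for $d\geq 4$, no prime smaller than $d$ can be removed from this bound by assuming that the ground field has cohomological dimension $1$. The proof uses an obstruction with values in the cohomology of a compact space of absolute values. Unlike Galois cohomology classes of degree at least $2$, it survives when the Brauer group is killed.\\

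\textbf{MSC Classes:} primary 12G10, 14C25; secondary 14G22, 14J70, 19D45.
\end{abstract}

\section{Introduction}

In \cite{KK}, Kato and Kuzumaki proposed to read the cohomological dimension of a field from its hypersurfaces of low degree. For a projective variety $X$ over a field $K$, the norms from the closed points of $X$ define a map
\[N: A_0(X,K_q^M)\longrightarrow K_q^M(K),\]
which for $q=0$ is the degree map on $\CH_0(X)$. One of their conjectures says that $N$ is onto when $X$ is a Fano hypersurface and $K$ is a perfect field of cohomological dimension at most $q+1$. Colliot-Th\'el\`ene and Madore \cite{CTM} disproved this with a cubic surface, and Colliot-Th\'el\`ene \cite{CT05} gave examples in each prime degree $p\geq5$. Izquierdo and Lucchini Arteche \cite{ILA} later showed that the prediction becomes correct if hypersurfaces are replaced by homogeneous spaces of connected linear groups.\\

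The present article is about the kernel of $N$, and first of all about the group $A_0(X)=\ker(\deg:\CH_0(X)\to\mathbb Z)$. For a smooth Fano hypersurface of degree $d$ over any field, $A_0(X)$ is killed by $d!$ (Roitman; see \cite{CL}). Lower bounds are known for generic or very general hypersurfaces over their own function fields \cite{CL,Sch}, but these fields have large cohomological dimension. In dimension $1$ one has vanishing theorems instead:
\begin{itemize}
\item[$\bullet$] $A_0(X)=0$ for geometrically rational surfaces over any field of characteristic $0$ and cohomological dimension $1$ (Theorem A of \cite{CT83}).
\item[$\bullet$] $A_0(X)=0$ for smooth hypersurfaces of degree $d$ in $\PP^n$ with $d^2\leq n+1$, over $\C((t))$ or over the function field of a complex curve \cite{Pir}.
\end{itemize}
One may therefore ask how much of the bound $d!$ can be removed using the cohomological dimension alone. We answer this for every prime other than $d$.

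\begin{MT}
Let $d\geq4$ be an integer and let $p<d$ be a prime.
\begin{itemize}
\item[(i)] There are a field $K$ of characteristic $0$ and cohomological dimension $1$, a smooth hypersurface $X\subset\PP^d_K$ of degree $d$, and points $x,x'\in X(K)$ such that $x-x'\notin p\,\CH_0(X)$. In particular, $A_0(X)$ has an element of order $p$.
\item[(ii)] For $p=3$, one may replace $\PP^d$ by $\PP^n$ for any $n$ with $d\leq n\leq \frac14 d^{\log_34}$.
\end{itemize}
\end{MT}

Primes $p>d$ never occur, by Roitman's bound. Note also that $p$ need not divide $d$, whereas the cokernel of $N$ is always killed by $d$.

\begin{corollary}\label{corq}
Let $q\geq0$, $d\geq4$, and let $p<d$ be a prime. There are a field $L$ of characteristic $0$ and cohomological dimension $q+1$ and a smooth hypersurface $X\subset\PP^d_L$ of degree $d$ with a rational point, such that the kernel of $N:A_0(X,K^M_q)\to K^M_q(L)$ has an element of order $p$.
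\end{corollary}

\begin{remark}
This result is narrower in scope than the theorem of \cite{ILA}, and it falls short of the main open problems in the subject. It says nothing about the $C_2^0$ property of totally imaginary number fields, about Serre's Conjecture II, or about Suslin's conjecture on $SK_1$ in dimension $3$. The fields we construct are not $C_1$, and we leave the case $p=d$ open.
\end{remark}

The difficulty is to keep a zero-cycle nonzero along the infinite tower of extensions that lowers the cohomological dimension. We use a compact family $S$ of absolute values whose residue fields keep a fixed variety without points of degree prime to $p$. Section \ref{gener} collects the basic properties of such families. In section \ref{pair} we attach to each zero-cycle a class in the topological cohomology of $S$. Section \ref{main} proves the Main Theorem in three steps:
\begin{itemize}
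\item[(1)] We pass to a field of cohomological dimension at most $1$ without losing any class in $H^*(S,\F)$.
\item[(2)] We exhibit forms in which no cancellation can occur at these absolute values.
\item[(3)] We deform a product of such forms into a smooth hypersurface. The relevant points of this hypersurface stay close to a complex with the homotopy type of a sphere, and one point detects its fundamental class.
\end{itemize}

Several ingredients are borrowed. The tower in step (1) is that of Merkurjev and Suslin, as used in section 2 of \cite{CTM}. Proposition \ref{seed} is essentially due to \cite{CTM,CT05}; we prove it using the Euler characteristics of \cite{ELW}. The transfer below is a variant of Smith's transfer for ramified coverings \cite{Smi}, and the homotopy through Gauss norms goes back to Berkovich \cite{Ber}. Motivic properties of the cohomology of Berkovich spaces are studied in \cite{Vez}, and obstructions to rationality coming from the combinatorics of a degeneration in \cite{NO,PS}. The dual complex of a degeneration of rationally connected varieties is contractible \cite{dFKX}, so it is essential that we discard part of the Berkovich space.

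\subsection*{Preliminaries on transfers}

We fix a prime $p$. Compact spaces are Hausdorff, and $H^*$ denotes sheaf (equivalently, \v Cech) cohomology with coefficients in $\F$. On compact spaces it is homotopy invariant and turns cofiltered limits into colimits.

Let $S$ and $A$ be compact and let $Z\subset A$ be closed. For a continuous map $\mu:S\to\Sym^r(A)$, let $m(s,a)$ be the multiplicity of $a$ in $\mu(s)$. We say that $\mu$ \emph{lies in $Z$ modulo $p$} if $p$ divides $m(s,a)$ whenever $a\notin Z$.

\begin{lemma}\label{transfer}
Such a map induces a homomorphism $\mu^*:H^*(Z)\to H^*(S)$ with the following properties.
\begin{itemize}
\item[(i)] It is additive in $\mu$, and it is the usual pull-back when $r=1$.
\item[(ii)] It commutes with base change along continuous maps $S'\to S$ of compact spaces. In particular, it is invariant under homotopies that lie in $Z$ modulo $p$.
\item[(iii)] Let $\rho:Z\to S$ be continuous, with $\rho(a)=s$ whenever $a\in Z$ and $m(s,a)>0$. Then $\mu^*\rho^*$ is multiplication by $r$.
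\end{itemize}
\end{lemma}

\begin{proof}
The set $T_\mu=\{(s,a)\in S\times Z: m(s,a)>0\}$ is closed. Let $T\supset T_\mu$ be a closed subset of $S\times Z$ whose projection $\pi:T\to S$ has finite fibres. For $U\subset S$ open and $h:\pi^{-1}(U)\to\F$ locally constant, put
\[\mathrm{tr}(h)(s)=\sum_{(s,a)\in T}m(s,a)h(s,a).\]
We check that this function is locally constant. Fix $s\in U$ and let $a_1,\dots,a_l$ be the points of the support of $\mu(s)$. Choose disjoint open neighbourhoods $A_i$ of the $a_i$ and a neighbourhood $U'\subset U$ of $s$ such that:
\begin{itemize}
\item[$\bullet$] $A_i$ misses $Z$ if $a_i\notin Z$;
\item[$\bullet$] $h$ is constant on $T\cap(U'\times A_i)$ if $a_i\in Z$;
\item[$\bullet$] for $s'\in U'$, exactly $m(s,a_i)$ points of $\mu(s')$ lie in $A_i$, counted with multiplicity.
\end{itemize}
The points outside $Z$ have multiplicity $0$ in $\F$, so $\mathrm{tr}(h)$ is constant on $U'$.

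We get a morphism of sheaves $\mathrm{tr}:\pi_*\F\to\F$. Since $\pi$ is proper with finite fibres, its higher direct images vanish, and we define $\mu^*$ as the composite
\[H^*(Z)\to H^*(T)=H^*(S,\pi_*\F)\xrightarrow{\mathrm{tr}}H^*(S).\]
The trace factors through restriction to $T_\mu$, so $\mu^*$ does not depend on $T$. Using one set $T$ for two maps gives additivity, and the case $r=1$ is clear. Assertion (ii) follows from proper base change. For (iii), take $T=T_\mu$ and note that the composite $\F\to\pi_*\F\to\F$ is multiplication by $r$.
\end{proof}

\section{Generalities on absolute values}\label{gener}

Fix a field $k$ containing $\C$ and a smooth projective $k$-scheme $B$, not necessarily connected. From now on, all fields contain $k$.

\begin{definition}
A field $\kappa$ is \emph{admissible} if every closed point of $B_\kappa$ has degree divisible by $p$. The scheme $B$ is \emph{persistent} if $k$ is admissible and if, for every admissible $\kappa$ and every Severi--Brauer variety $Y$ of a cyclic $\kappa$-algebra of degree $p$, the field $\kappa(Y)$ is admissible.
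\end{definition}

Admissibility passes to subfields, to filtered unions and to finite extensions of degree prime to $p$. By specialization of zero-cycles, it also passes to purely transcendental extensions.

For a field $F$, let $\V(F)$ be the set of non-archimedean absolute values $F\to\mathbb R_{\geq0}$ that are trivial on $k$, with the topology of pointwise convergence. The trivial absolute value is allowed, and equivalent absolute values are not identified. We call $v\in\V(F)$ \emph{good} if its residue field $\kappa(v)$ is admissible. The restriction of a good absolute value to a subfield is good.

For $v\in\V(F)$ and $\varrho>0$, the \emph{Gauss extension} $v_\varrho\in\V(F(T))$ is defined by
\begin{equation}\label{gauss}
\Big|\sum c_iT^i\Big|=\max_i|c_i|_v\,\varrho^i.
\end{equation}
It depends continuously on $(v,\varrho)$. Its residue field is either $\kappa(v)$ or a rational function field over $\kappa(v)$, so $v_\varrho$ is good if $v$ is.

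If $L/F$ is finite and $w\in\V(L)$ lies above $v\in\V(F)$, let $n(w)$ be the degree of the extension of henselizations. It is divisible by $[\kappa(w):\kappa(v)]$. Therefore:
\begin{equation}\label{bad}
\text{if $v$ is good and $w$ is not, then $p$ divides $n(w)$.}
\end{equation}

\begin{lemma}\label{finite}
Let $S\subset\V(F)$ be compact.
\begin{itemize}
\item[(i)] Let $L/F$ be an extension of finite degree $r$. The preimage $S_L\subset\V(L)$ of $S$ is compact, and the map $\mu_L:S\to\Sym^r(S_L)$, $v\mapsto\sum_{w|v}n(w)[w]$, is continuous.
\item[(ii)] The good elements of $S$ form a closed subset.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\alpha\in L$ is a root of $T^r+c_1T^{r-1}+\dots+c_r\in F[T]$, then $|\alpha|_w\leq\max_i|c_i|_w^{1/i}$, which is bounded on $S_L$. So $S_L$ is a closed subset of a product of compact intervals.

Let $M$ be a Galois closure of $L/F$. For $u\in S_M$ above $v$, we have $\mu_L(v)=\sum_\sigma[u\circ\sigma]$, where $\sigma$ runs through the $F$-embeddings of $L$ in $M$. This expression is continuous in $u$. The map $S_M\to S$ is a continuous surjection of compact spaces, hence a quotient map, and so $\mu_L$ is continuous.

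(ii) Suppose that $v\in S$ is not good. Since $B$ is smooth over $k$, Hensel's lemma gives a point of $B$ over an unramified extension of degree prime to $p$ of the henselization of $F$ at $v$. Hence there are a finite extension $L/F$ with $B(L)\neq\emptyset$ and some $w\in\V(L)$ above $v$ with $n(w)$ prime to $p$. By (i), every $v'\in S$ near $v$ has an extension $w'$ to $L$ with $n(w')$ prime to $p$. Since $B$ is proper, it has a point over $\kappa(w')$. So $v'$ is not good.
\end{proof}

\begin{definition}
A \emph{pair} $(F,S)$ is a field $F$ together with a compact set $S\subset\V(F)$ of good absolute values. An \emph{extension} of $(F,S)$ is a pair $(F',S')$ with $F\subset F'$ such that restriction sends $S'$ into $S$. It is \emph{faithful} if $H^*(S)\to H^*(S')$ is injective.
\end{definition}

A filtered system of pairs $(F_\iota,S_\iota)$ has a limit $(\bigcup F_\iota,\varprojlim S_\iota)$, which is again a pair. If each $(F_\iota,S_\iota)$ is a faithful extension of $(F,S)$, then so is the limit.

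\section{A topological invariant of zero-cycles}\label{pair}

Let $\Delta=\{y\in\mathbb R_{\geq0}^{n+1}:\sum y_l=1\}$ be the standard simplex. For a field $E$, a point $x=(z_0:\dots:z_n)\in\PP^n(E)$ and $w\in\V(E)$, put
\[\tau(x,w)=\frac{(|z_0|_w,\dots,|z_n|_w)}{|z_0|_w+\dots+|z_n|_w}\in\Delta.\]

\begin{definition}
Let $(F,S)$ be a pair, $X\subset\PP^n_F$ a closed subscheme and $Z\subset\Delta$ a closed subset. We say that $Z$ \emph{confines} $X$ over $S$ if $\tau(x,w)\in Z$ for every field extension $E/F$, every $x\in X(E)$ and every good $w\in\V(E)$ whose restriction to $F$ lies in $S$.
\end{definition}

This condition is inherited by every extension of $(F,S)$.

\begin{proposition}\label{pairing}
Assume that $Z$ confines $X$ over $S$, and let $c\in H^j(Z)$. There is a homomorphism
\[\langle\,\cdot\,,c\rangle:\CH_0(X)\to H^j(S)\]
which sends each $x\in X(F)$ to the pull-back of $c$ along $\tau(x,\cdot):S\to Z$.
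\end{proposition}

\begin{proof}
Let $\xi$ be an effective zero-cycle of degree $r$ on $X$. Write $\xi=x_1+\dots+x_r$ over a finite Galois extension $M/F$. For $v\in S$, choose $u\in\V(M)$ above $v$ and put
\[\mu_\xi(v)=\sum_{i=1}^r[\tau(x_i,u)]\in\Sym^r(\Delta).\]
A closed point $P$ contributes $\sum_{w|v}n(w)[\tau(P,w)]$, where $w$ runs through the extensions of $v$ to $F(P)$. So $\mu_\xi$ does not depend on the choices, and it is continuous by Lemma \ref{finite}(i). It lies in $Z$ modulo $p$ by \eqref{bad}. We set $\langle\xi,c\rangle=\mu_\xi^*c$. By Lemma \ref{transfer}(i), this extends to a homomorphism on the group of all zero-cycles, with the required value on rational points.

It remains to deal with rational equivalence. Let $C$ be a smooth projective integral $F$-curve, $\gamma:C\to X$ a morphism, and $T:C\to\PP^1$ a finite morphism of degree $r$. Pushing forward the fibres of $T$ over $0$, $\infty$ and the generic point gives zero-cycles $\xi_0,\xi_\infty$ on $X$ and $\xi_\eta$ on $X_{F(T)}$. Define
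\[H:S\times[0,1]\to\Sym^r(\Delta),\qquad
H(v,\varrho)=\begin{cases}\mu_{\xi_\eta}(v_\varrho)&\text{if }\varrho>0,\\ \mu_{\xi_0}(v)&\text{if }\varrho=0.\end{cases}\]
Gauss extensions of good absolute values are good, so the multiplicities of $H$ outside $Z$ are divisible by $p$.

We claim that $H$ is continuous. Let $R$ be the integral closure of $F[T]$ in a Galois closure of $F(C)/F(T)$. The $r$ embeddings of $F(C)$ give $r$ morphisms $\Spec R\to C$, and hence points $x_1,\dots,x_r\in X(R)$. The divisor $C\times_{\PP^1}\Spec R$ of $C\times_F\Spec R$ is the sum of the graphs of these morphisms, because both divisors are flat over $R$ and they agree generically. So $\sum x_i$ specializes to $\xi_0$ at every prime of $R$ above $T=0$.

For $\varrho=0$, read \eqref{gauss} as the seminorm $|c_0|_v$ on $F[T]$. Let $\widetilde S$ be the space of triples $(v,\varrho,u)$, where $(v,\varrho)\in S\times[0,1]$ and $u$ is a multiplicative seminorm on $R$ extending $v_\varrho$. As in Lemma \ref{finite}(i), $\widetilde S$ is compact and maps onto $S\times[0,1]$. Each $u$ is an absolute value on a residue field of $R$, so $\tau(x_i,u)$ is defined. It is continuous in $u$, since $x_i$ has homogeneous coordinates in $R$ locally on $\Spec R$. Finally, $H(v,\varrho)=\sum_i[\tau(x_i,u)]$ on all of $\widetilde S$. As $\widetilde S\to S\times[0,1]$ is a quotient map, the claim follows.

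Thus $\mu_{\xi_0}$ is homotopic to $v\mapsto\mu_{\xi_\eta}(v_1)$. Replacing $T$ by $1/T$ does not change $v_1$, so the same holds for $\mu_{\xi_\infty}$. Lemma \ref{transfer}(ii) gives $\langle\xi_0,c\rangle=\langle\xi_\infty,c\rangle$.
\end{proof}

\section{Proof of the Main Theorem}\label{main}

\subsection{First step: lowering the cohomological dimension}

\begin{theorem}\label{tower}
Assume that $B$ is persistent. Then every pair $(F,S)$ has a faithful extension $(K,S')$ such that $K$ has cohomological dimension at most $1$.
\end{theorem}

The proof alternates between the extensions provided by the next two lemmas.

\begin{lemma}\label{sylow}
Every pair $(F,S)$ has a faithful extension $(F',S')$ such that the absolute Galois group of $F'$ is a pro-$p$-group.
\end{lemma}

\begin{proof}
Let $F'$ be the fixed field of a $p$-Sylow subgroup of the absolute Galois group of $F$. For a finite subextension $L/F$, let $S_L^g$ be the set of good elements of $S_L$. It is compact by Lemma \ref{finite}, and $\mu_L$ lies in $S_L^g$ modulo $p$ by \eqref{bad}. Since $[L:F]$ is prime to $p$, Lemma \ref{transfer}(iii) shows that $(L,S^g_L)$ is a faithful extension of $(F,S)$. Now take the limit over $L$.
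\end{proof}

\begin{lemma}\label{symbol}
Assume that $B$ is persistent. Let $(F,S)$ be a pair and let $a,b\in F^\times$. There is an extension $(F',S')$ such that $F'$ splits the cyclic algebra $(a,b)$ of degree $p$ and $S'\to S$ is a homeomorphism.
\end{lemma}

\begin{proof}
Adjoin two variables $\alpha,\beta$, and replace each $v\in S$ by its Gauss extension with $|\alpha|=|a|_v^{1/p}$ and $|\beta|=|b|_v^{1/p}$. After replacing $a$ by $a/\alpha^p$ and $b$ by $b/\beta^p$, we may assume that $|a|_v=|b|_v=1$ for all $v\in S$.

Let $\mathcal N(x_0,\dots,x_{p-1})$ be the norm of $\sum x_i\theta^i$ in the algebra $F[\theta]/(\theta^p-a)$. The polynomial $\mathcal N-b$ is monic of degree $p$ in $x_0$. It is absolutely irreducible, since a linear change of variables over $\overline F$ turns it into $y_0\cdots y_{p-1}-b$. The same is true of its reduction at each $v\in S$. Let $F'$ be the function field of the hypersurface $\mathcal N=b$. It splits $(a,b)$.

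Extend $v\in S$ to $F(x_1,\dots,x_{p-1})$ by Gauss extensions with $|x_i|=1$. Since the reduction of $\mathcal N-b$ is irreducible, this absolute value has a unique extension $v'$ to $F'$, given by
\[\Big|\sum_{i=0}^{p-1}c_ix_0^i\Big|_{v'}=\max_i|c_i|\qquad\big(c_i\in F(x_1,\dots,x_{p-1})\big).\]
So $v\mapsto v'$ is continuous, and we let $S'$ be its image.

The residue field of $v'$ is the function field of the $\kappa(v)$-variety $W:\overline{\mathcal N}=\bar b$. Let $Y$ be the Severi--Brauer variety of $(\bar a,\bar b)$. Over $\kappa(v)(Y)$, the variety $W$ has a point. It is then isomorphic to the norm one torus of a cyclic \'etale algebra, which is rational. Hence $\kappa(v')$ embeds in a purely transcendental extension of $\kappa(v)(Y)$, and $v'$ is good because $B$ is persistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
By Lemma \ref{symbol} and transfinite induction, every pair $(F,S)$ has a faithful extension splitting $(a,b)$ for all $a,b\in F^\times$. Alternate this construction with Lemma \ref{sylow} countably many times, and let $(K,S')$ be the limit. The absolute Galois group of $K$ is a pro-$p$-group, and all cyclic $K$-algebras of degree $p$ are split. By the Merkurjev--Suslin theorem \cite{MS}, $H^2(K,\mathbb Z/p\mathbb Z)=0$. So $K$ has cohomological dimension at most $1$ (Proposition 21 in section I.4.1 of \cite{GC}).
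\end{proof}

\subsection{Second step: forms without cancellation}

We now choose $k$ and $B$. If $p$ is odd, let $s=p$ and $e_0=\dots=e_s=p$. If $p=2$, let $s=3$ and $(e_0,e_1,e_2,e_3)=(2,4,4,4)$. Let $k=\C(a_0,\dots,a_s)$, with independent variables $a_i$, and put
\[g=a_0w_0^{e_0}+\dots+a_sw_s^{e_s}.\]
Let $\Sigma$ be the smooth variety $g=0$, in $\PP^p$ if $p$ is odd and in $\PP(2,1,1,1)$ if $p=2$. In the second case, $\Sigma$ is a del Pezzo surface of degree $2$. The extension $k_1=k(a_0^{1/e_0},\dots,a_s^{1/e_s})$ of $k$ is Galois with group $\Gamma=\prod_i\mu_{e_i}$. Let $B$ be the disjoint union of $\Sigma$ and of the spectra of all subextensions of $k_1/k$ of degree $p$.

\begin{proposition}\label{seed}
The scheme $B$ is persistent.
\end{proposition}

\begin{proof}
Embed $k$ in $\C((a_0))\cdots((a_s))$. Over an extension of this field of degree prime to $p$, the nonzero terms $a_iw_i^{e_i}$ have pairwise distinct valuations. Hence $k$ is admissible.

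Let $\kappa$ be admissible. Its absolute Galois group maps onto the $p$-group $\Gamma$, since the image lies in no subgroup of index $p$. The variety $\Sigma_\kappa$ is the twist by this map of the complex variety $\Sigma_1:\sum w_i^{e_i}=0$. The group $\Pic(\Sigma_1)$ is free of finite rank, and $\Sigma_1/\Gamma$ is a projective space, so $\Pic(\Sigma_1)^\Gamma$ has rank $1$. The class $h$ of $\mathcal O(1)$ is primitive, because $h^{\dim\Sigma}=p$ and $\dim\Sigma\geq2$. So $h$ generates the Galois invariants of the geometric Picard group of $\Sigma_\kappa$. It follows that $\Pic(\Sigma_\kappa)=\mathbb Zh$ and that $\mathrm{Br}\,\kappa\to\mathrm{Br}\,\kappa(\Sigma)$ is injective.

Let $Y$ be the Severi--Brauer variety of a $\kappa$-algebra $D$ of degree $p$. We may assume that $D$ is not split, so all closed points of $Y$ have degree divisible by $p$. Since $\kappa$ is algebraically closed in $\kappa(Y)$, it suffices to rule out a closed point of $\Sigma_{\kappa(Y)}$ of degree $\delta$ prime to $p$. Suppose that there is one. Let $Q\subset Y\times\Sigma_\kappa$ be its closure, which has dimension $p-1$, and let $W\subset\Sigma_\kappa$ be the image of $Q$.

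We use the following fact (Proposition 1.2 and Remark 1.4 of \cite{ELW}): on a proper $\kappa$-scheme of dimension at most $p-2$ whose closed points all have degree divisible by $p$, every coherent sheaf has Euler characteristic divisible by $p$. Pushing $\mathcal O_Q$ forward to $Y$ and to $W$ in the Grothendieck groups of coherent sheaves, we obtain
\[\delta=\delta\,\chi(\mathcal O_Y)\equiv\chi(\mathcal O_Q)\equiv\delta'\chi(\mathcal O_W)\pmod p,\]
where $\delta'=[\kappa(Q):\kappa(W)]$ if $\dim W=p-1$, and $\delta'=0$ otherwise. So $\dim W=p-1$, and both $\delta'$ and $\chi(\mathcal O_W)$ are prime to $p$.

If $p$ is odd, then $W=\Sigma_\kappa$. The algebra $D$ splits over $\kappa(Q)$, hence over $\kappa(\Sigma)$, which contradicts the injectivity proved above. If $p=2$, then $W$ is a curve of class $lh$ for some integer $l$. The canonical class of $\Sigma$ is $-h$, so $\chi(\mathcal O_W)=-l(l-1)$ by adjunction. This number is even, which is again a contradiction.
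\end{proof}

\begin{definition}
A nonzero polynomial $f\in k[z_0,\dots,z_n]$ is \emph{definite} if, for every field $E$, every good $w\in\V(E)$ and every $z\in E^{n+1}$, we have $|f(z)|_w=\max_M|M(z)|_w$, where $M$ runs through the monomials occurring in $f$.
\end{definition}

A single variable is definite, and a product of definite polynomials in disjoint sets of variables is definite.

\begin{lemma}\label{definite}
\begin{itemize}
\item[(i)] If $p$ is odd, $i\geq0$ and $1\leq m\leq(p+1)^i$, there is a definite form of degree $p^i$ in $m$ variables which contains the $p^i$-th power of each variable.
\item[(ii)] If $p=2$, the quartic form $g(z_0z_1,z_2,z_3,z_4)$ is definite.
\end{itemize}
\end{lemma}

\begin{proof}
The variety $\Sigma$ has no point over the residue field of a good absolute value. For $p$ odd, scaling and reducing gives $|g(w_0,\dots,w_p)|=\max_l|w_l|^p$. Let $g_0$ be a single variable, and let $g_{i+1}=g(g_i,\dots,g_i)$, with disjoint sets of variables in the $p+1$ arguments. Then $g_i$ has degree $p^i$ in $(p+1)^i$ variables and satisfies $|g_i(z)|=\max_l|z_l|^{p^i}$. Setting some of the variables equal to $0$ proves (i).

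For $p=2$, let $\varrho=\max(|w_1|,|w_2|,|w_3|)$. If $|w_0|>\varrho^2$, the first term of $g$ dominates. Otherwise, unless all the $w_l$ vanish, we can scale so that $\varrho=1$ and $|w_0|\leq1$, and the reduction of $g(w_0,\dots,w_3)$ is then nonzero. So $g$ is definite, and (ii) follows.
\end{proof}

\subsection{Third step: the hypersurfaces}

For a form $f\in k[z_0,\dots,z_n]$, let $V(f)\subset\Delta$ be the set of points at which all monomials of $f$ vanish. It is a union of faces of $\Delta$.

\begin{theorem}\label{criterion}
Let $f$ be a definite form of degree $d$ whose degree in $z_0$ is at most $d-2$. Assume that the reduced cohomology of $V(f)$ with coefficients in $\F$ is nonzero. Then there are a field $K$ of cohomological dimension at most $1$, a smooth hypersurface $X\subset\PP^n_K$ of degree $d$, and points $x,x'\in X(K)$ with $x-x'\notin p\,\CH_0(X)$.
\end{theorem}

\begin{proof}
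\emph{The hypersurface.} Let $x'=(1:0:\dots:0)$. Choose a nonsingular form $G\in\C[z_0,\dots,z_n]$ of degree $d$ in which every monomial occurs except $z_0^d$. A general form vanishing at $x'$ has these properties. Let $F=k(u_0,\dots,u_n)$, with independent variables $u_l$, and put
\[t=\frac{f(u)}{G(u)},\qquad X=\{f=tG\}\subset\PP^n_F.\]
The form $f$ is singular at $x'$, so it is not proportional to $G$, and $t$ is transcendental over $k$. Thus $X$ is the generic member of a pencil which has a smooth member, and so $X$ is smooth. It contains $x'$ and $x=(u_0:\dots:u_n)$.

\emph{The pair.} For $y\in\Delta$, write $\|y\|=\max_ly_l$ and
\[\Phi(y)=\|y\|^{-d}\max_MM(y),\]
where $M$ runs through the monomials of $f$. The function $\Phi$ is continuous with zero set $V=V(f)$. Let $U\subset\Delta$ be an open neighbourhood of $V$ which deformation retracts onto $V$. By compactness, there is $\varepsilon\in(0,1)$ such that $Z=\{\Phi\leq\varepsilon\}$ is contained in $U$.

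Let $V_\eta$ be the image of $V$ under the homothety of ratio $1-\eta$ centred at the barycentre of $\Delta$. Fix $\eta\in(0,1)$ so small that $\Phi\leq\varepsilon^2$ on $V_{\eta'}$ for all $0\leq\eta'\leq\eta$. Every $y\in V_\eta$ has positive coordinates. Let $v_y\in\V(F)$ be the iterated Gauss extension of the trivial absolute value of $k$ with $|u_l|=y_l$. It is good, because $k$ is admissible. So $S=\{v_y:y\in V_\eta\}$ defines a pair $(F,S)$, and $\tau(x,\cdot)$ is a homeomorphism from $S$ onto $V_\eta$.

\emph{Confinement.} Let $y\in V_\eta$ and put $m=\max_{l\geq1}y_l/\|y\|$. The assumption on the degree of $f$ in $z_0$ gives $\Phi(y)\leq m^2$. Since $G$ contains $z_l^d$ and $z_0^{d-1}z_l$ for all $l\geq1$, we have $|G(u)|_{v_y}\geq m\|y\|^d$. Hence
\[|t|_{v_y}\leq\frac{\Phi(y)}{m}\leq\Phi(y)^{1/2}\leq\varepsilon.\]
Now let $E/F$ be a field extension, let $w\in\V(E)$ be good with restriction in $S$, and let $z\in X(E)$. Normalize the coordinates so that $\max_l|z_l|_w=1$. Since $f$ is definite,
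\[\Phi(\tau(z,w))=|f(z)|_w=|t|_w\,|G(z)|_w\leq\varepsilon.\]
So $Z$ confines $X$ over $S$.

\emph{Conclusion.} The vertex $(1,0,\dots,0)$ lies in $V$. By assumption, there is a nonzero class $c\in H^j(U)$ whose restriction to this vertex is zero. The map $\tau(x',\cdot)$ is constant with value this vertex, while $\tau(x,\cdot):S\to U$ is a homotopy equivalence. Therefore
\[\tau(x,\cdot)^*c-\tau(x',\cdot)^*c\neq0\quad\text{in }H^j(S).\]
By Proposition \ref{seed} and Theorem \ref{tower}, the pair $(F,S)$ has a faithful extension $(K,S')$ with $K$ of cohomological dimension at most $1$. The set $Z$ confines $X_K$ over $S'$. The homomorphism $\langle\,\cdot\,,c|_Z\rangle:\CH_0(X_K)\to H^j(S')$ of Proposition \ref{pairing} sends $x-x'$ to the pull-back of the class above, which is nonzero. Since $H^j(S')$ is killed by $p$, we get $x-x'\notin p\,\CH_0(X_K)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
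We first describe the complexes that will occur. Let $I_1,\dots,I_r$, with $r\geq2$, be subsets covering $\{0,\dots,n\}$, each of which has an element belonging to none of the others. Let $V_j$ be the face of $\Delta$ on which $y_l=0$ for all $l\in I_j$. Any $r-1$ of these faces meet in a nonempty face, and all $r$ of them have empty intersection. By the nerve theorem, $V_1\cup\dots\cup V_r$ has the homotopy type of a sphere of dimension $r-2$. So its reduced cohomology is nonzero.

Suppose that $p$ is odd. Let $i\geq1$ satisfy $p^i<d$, let $1\leq m\leq(p+1)^i$, and let $g'$ be the form in $m$ variables given by Lemma \ref{definite}(i). Multiply it by $d-p^i$ new variables:
\[f=z_0z_1\cdots z_{d-p^i-1}\cdot g'.\]
This is a definite form of degree $d$ in $n+1=d-p^i+m$ variables, and it has degree $1$ in $z_0$. The complex $V(f)$ is of the type just described: one set $I_j$ consists of the variables of $g'$, and the others are singletons. So Theorem \ref{criterion} applies.

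Taking $i=1$ and $m=p+1$ gives $n=d$, which proves (i) for odd $p$. For (ii), choose $i$ with $3^i<d\leq3^{i+1}$. Then $\frac14d^{\log_34}\leq4^i$. For $d\leq n\leq 4^i$, the integer $m=n+1-d+3^i$ satisfies $1\leq m\leq4^i$, as required.

Suppose now that $p=2$. Take $n=d$ and
\[f=g(z_0z_1,z_2,z_3,z_4)\cdot z_5\cdots z_d.\]
This form is definite by Lemma \ref{definite}(ii), and its degree in $z_0$ is $2\leq d-2$. The complex $V(f)$ corresponds to the sets $\{0,2,3,4\}$, $\{1,2,3,4\}$ and $\{l\}$ for $5\leq l\leq d$. So Theorem \ref{criterion} applies again.

In all cases $X$ is Fano, so $A_0(X)$ is killed by $d!$. The order of $x-x'$ is therefore finite, and it is divisible by $p$ since $x-x'\notin p\,\CH_0(X)$. Finally, $A_0$ of a Fano variety vanishes over an algebraically closed field, so $K$ has cohomological dimension exactly $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corq}]
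Take $K,X,x,x'$ as in part (i) of the Main Theorem. The field $L=K((t_1))\cdots((t_q))$ has cohomological dimension $q+1$. The element $\{t_1,\dots,t_q\}\cdot(x-x')$ of $A_0(X_L,K_q^M)$ is torsion and lies in the kernel of $N$. The residue maps attached to the constant models of $X$ (see \cite{Ros}) send it, after $q$ steps, to $\pm(x-x')\in\CH_0(X)$. Hence its order is divisible by $p$.
\end{proof}

\end{document}
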